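\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6.75in,9.25in},centering]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Du}{\mathcal{D}^\mathrm{u}}
\newcommand{\Ds}{\mathcal{D}^\mathrm{s}}
\newcommand{\Wu}{W^\mathrm{u}}

\begin{document}

\title{Multi-pulses of the regularized short-pulse and Ostrovsky equations without a small parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Ostrovsky equation with an integer power $p\geq2$ is known to have $N$-pulses when its dispersion coefficient lies below a small threshold that depends on $N$. It is shown that smallness is not needed: whenever the origin of the travelling-wave system has real eigenvalues, an $N$-pulse exists for every $N$. The humps have the same sign for even $p$ and alternate in sign for odd $p$. Together with an argument for saddle-foci, this gives infinitely many solitary waves at every speed that is not a linear phase velocity. The proof combines shooting from the unstable manifold with a covering argument for a return map and an estimate for the strong unstable orbit.
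\end{abstract}

\section{Introduction}

This paper concerns solitary waves of the generalized Ostrovsky equation
\begin{equation}\label{e:pde}
\partial_z\partial_t w+\gamma w+\partial_z^2w^p+\beta\partial_z^4w=0,\qquad \beta,\gamma>0,
\end{equation}
where $p\geq2$ is an integer. For $p=2$, this is the Ostrovsky equation for waves in rotating fluids and plasmas \cite{O,OS}. For $p=3$, it is the regularized short-pulse equation of nonlinear optics \cite{SW,CMJ}. A wave $w(z-ct)$ satisfies
\begin{equation}\label{e:tw}
(\beta w''-cw+w^p)''+\gamma w=0,
\end{equation}
and the rest state of this equation is hyperbolic precisely when $c>-2\sqrt{\beta\gamma}$. It is a saddle-focus for $|c|<2\sqrt{\beta\gamma}$ and has real eigenvalues for $c\geq2\sqrt{\beta\gamma}$.

Ground states exist throughout the hyperbolic range \cite{LV,LL}; see \cite{ZL,PS} for further properties and \cite{CMJ} for a geometric construction when $\epsilon=\sqrt{\beta\gamma}/c$ is small and positive. Less is known about multi-pulses. They have been computed numerically \cite{OS,FSS}, and in the saddle-focus range they are expected from the theory in \cite{D,Ha}, as noted in \cite{CIL}. That mechanism is absent at a real saddle, where a generic homoclinic orbit has no multi-pulses nearby \cite{T}.

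The closest earlier result is due to Manukian, Costanzino, Jones and Sandstede \cite{MCJS}, who analysed the limit $\epsilon\to0$ as a singular orbit flip. Given $c,\gamma>0$ and $N\geq2$, they obtained a number $\beta_N>0$ such that an $N$-pulse with humps of equal sign exists for $0<\beta<\beta_N$. For odd $p$, they also obtained a $2$-pulse with humps of opposite sign. The thresholds come from the implicit function theorem and are neither explicit nor shown to be uniform in $N$, so only finitely many waves are guaranteed at any given parameter value. Our aim is to remove these restrictions. We show that $N$-pulses of all orders coexist for $0<\beta\leq c^2/(4\gamma)$, which is the entire real-saddle range.

The parity of $p$ decides which family is infinite. For even $p$, there are pulses with any number of positive humps, and every solitary wave is of this type. For odd $p$, the number of humps in this family is bounded at fixed parameters, and we construct pulses with arbitrarily many alternating humps instead.

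The proofs are global. We follow a critical point along a family of orbits, as in the shooting method of Peletier and Troy \cite{PT}. The comparison arguments based on the indefinite kinetic energy are in the spirit of \cite{HT,AT}. The function $e$ in Lemma~\ref{l:mass} was suggested by the reduction of order in \cite{BV}, and the induction on paths in \S\ref{s:alt} is a variant of the stretching method of \cite{PZ}. The saddle-focus argument adapts the idea of \cite{D,Ha} so that no transversality is required.

In \S\ref{s:2}, we rewrite (\ref{e:tw}) as a system. The main result is formulated in \S\ref{s:3} and proved in \S\ref{s:4}, and \S\ref{s:5} returns to the original parameters.

\section{The profile equations}\label{s:2}

We set
\begin{equation}\label{e:scale}
x=(\gamma/\beta)^{1/4}(z-ct),\qquad w=(\beta\gamma)^{\frac{1}{2(p-1)}}v,\qquad \mu=\frac{c}{\sqrt{\beta\gamma}}=\frac1\epsilon .
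\end{equation}
Then (\ref{e:tw}) is equivalent to
\begin{equation}\label{e:sys}
v''=\mu v-v^p+u,\qquad u''=-v,
\end{equation}
which we regard as a flow for $U=(u,u',v,v')\in\R^4$. This flow has a first integral, whose level set through the origin is given by
\begin{equation}\label{e:H}
v'^2-u'^2=\rho:=2uv+\mu v^2-\frac{2}{p+1}v^{p+1}.
\end{equation}
All solutions considered below are nonzero and satisfy (\ref{e:H}). The system is reversible under $R(u,u',v,v')=(u,-u',v,-v')$, so a solution is even about any point where $u'=v'=0$. For odd $p$, the system commutes with $U\mapsto-U$, and a solution is odd about any point where $u=v=0$.

The origin is the only equilibrium, and its eigenvalues solve $\lambda^4-\mu\lambda^2+1=0$. For $\mu>-2$, the unstable eigenspace consists of the solutions of
\begin{equation}\label{e:lin}
u''-\tau u'+u=0,\qquad v=-u'',\qquad \tau:=\sqrt{\mu+2}.
\end{equation}
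For $\mu\geq2$, we denote the unstable eigenvalues by $\lambda_1\leq\lambda_2$, so that $\lambda_1\lambda_2=1$, $\lambda_1+\lambda_2=\tau$ and $\lambda_1^2+\lambda_2^2=\mu$.

We will compare solutions with the even soliton of $q''=q-q^p$, which is
\begin{equation}\label{e:q}
q(\xi)=k\rme^\xi\left(1+\rme^{(p-1)\xi}\right)^{-\frac{2}{p-1}},\qquad k=(2p+2)^{\frac1{p-1}},\qquad m:=\int_\R q.
\end{equation}
The soliton of $v''=\mu v-v^p$ has height $q_\mu=(\mu(p+1)/2)^{1/(p-1)}$ and integral $M=\mu^{1/(p-1)-1/2}m$.

\section{Definitions and main result}\label{s:3}

A \emph{solitary wave} is a nonzero solution of (\ref{e:sys}) with $U(x)\to0$ as $|x|\to\infty$. Without a small parameter, there is no primary orbit to follow, so we count pulses by nodal properties.

A solitary wave is an \emph{up-up $N$-pulse} if $u$ has exactly one critical point, this point is a maximum, and $\{v>0\}$ has exactly $N$ components. By Lemma~\ref{l:crit} below, $v$ then has a single critical point in each component, where it is at least as high as the soliton. A solitary wave is an \emph{alternating $N$-pulse} if $v$ has exactly $N+1$ zeros, all simple, and $u'$ has one zero between any two consecutive zeros of $v$ and no others. The $N$ bounded intervals between the zeros of $v$ are its humps.

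\begin{theorem}\label{t:main}
Let $p\geq2$ be an integer.
\begin{enumerate}
\item If $p$ is even and $\mu\geq2$, then (\ref{e:sys}) has an even up-up $N$-pulse for every $N\geq1$, and these can be chosen so that $\max v\to\infty$ as $N\to\infty$. Conversely, every solitary wave is an up-up $N$-pulse for some $N$.
\item If $p$ is odd and $\mu\geq2$, then (\ref{e:sys}) has an alternating $N$-pulse for every $N\geq1$. It is an even function for odd $N$ and an odd function for even $N$. The maximum of $|v|$ over each hump lies between two positive constants that depend only on $p$ and $\mu$.
\item If $p$ is odd and $\mu\geq4$, then even up-up $N$-pulses exist for
\[
1\leq N\leq\kappa_p\,\mu,\qquad \kappa_p:=\frac2m\sqrt{\frac{p-1}{p+1}}\;p^{-\frac1{p-1}}.
\]
For odd $p$ and each fixed $\mu\geq2$, up-up $N$-pulses exist for only finitely many $N$.
\item For every $\mu>-2$, there are infinitely many solitary waves, no two of which are translates.
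\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{t:main}}\label{s:4}

We assume $\mu\geq2$ until \S\ref{s:focus}.

\subsection{Shooting from the unstable manifold}

We begin by parametrizing half of the unstable manifold $\Wu$ of the origin.

\begin{lemma}\label{l:wu}
There is a continuous family $U_s$, $0<s\leq1$, of distinct orbits in $\Wu$, which tend to zero as $x\to-\infty$ uniformly in $s$, with the following properties.
\begin{enumerate}
\item The functions $u$, $u'$ and $-v$ are positive near $-\infty$, locally uniformly in $s$. Every other nonzero orbit in $\Wu$ has $u<0$ near $-\infty$.
\item For small $s$, $u'$ has a first zero $x_1(s)$. As $s\to0$, we have $U_s\to0$ uniformly on $(-\infty,x_1(s)]$, while $v>0$ and $v'/v\to\tau$ at $x_1(s)$.
\item If $s<1$, then $(2u+\mu v)/|v|^p\to+\infty$ as $x\to-\infty$.
\item The strong unstable orbit $U_1$ satisfies $\rme^{-\lambda_2x}U_1(x)\to C(1,\lambda_2,-\lambda_2^2,-\lambda_2^3)$ as $x\to-\infty$ for some $C>0$, and
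\begin{equation}\label{e:strong}
-(v+\lambda_2^2u)(x)=\int_{-\infty}^x\frac{\sinh\lambda_1(x-\sigma)}{\lambda_1}\,v(\sigma)^p\rmd\sigma .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Hartman's theorem \cite{H}, a smooth flow near an equilibrium whose eigenvalues all have positive real part is $C^1$-conjugate to its linearization. Hence the local unstable manifold is the image of (\ref{e:lin}) under a $C^1$ conjugacy that is tangent to the identity. In the $(u,u')$-plane of (\ref{e:lin}), take a small centred ellipse transverse to the flow. Parametrize its half in $\{u'\leq\lambda_2u\}$ by $s\in[0,1]$, from the direction $-(1,\lambda_2)$ to the direction $(1,\lambda_2)$, and let $U_s$ be the corresponding nonlinear orbits.

For $0<s<1$, the direction of the linear solution tends monotonically to $(1,\lambda_1)$ as $x\to-\infty$. The function $-v=\tau u'-u$ is positive on the sector between $(1,\lambda_1)$ and $(1,\lambda_2)$, and the other half of the ellipse carries the negatives of these linear solutions. This gives (i). As $s\to0$, the linear solution turns clockwise past the directions $(1,0)$ and $(1,-1)$ at times that tend to $-\infty$. Since $v=u$ and $v'=\tau u$ in the direction $(1,0)$, we obtain (ii).

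For $\mu>2$ and $s<1$, we have $2u+\mu v\sim(1-\lambda_1^4)u$, which gives (iii). For $\mu=2$, we have $u\sim C|x|\rme^x$ with $C>0$. The function $Y=u+v$ satisfies $Y''-Y=-v^p$ and $u''-u=-Y$, so $Y\sim2C\rme^x$, and (iii) follows again. Finally, the left side $y$ of (\ref{e:strong}) solves $y''-\lambda_1^2y=v^p$ and is $o(\rme^{\lambda_2x})$ along $U_1$, which proves (iv).
\end{proof}

\begin{lemma}\label{l:crit}
Every zero of $u'$ is a sign change. If $u\geq0$, $v>0$ and $v'=0$ at some point, then $v\geq q_\mu>1$ and $v''<0$ there.
\end{lemma}

\begin{proof}
At a zero of $u'$ that is not simple, $v=0$, and (\ref{e:H}) gives $v'=0$. Then $u''''=-u\neq0$, so the zero has order three. In the second situation, (\ref{e:H}) gives $\mu v^2\leq\frac2{p+1}v^{p+1}$ and $v''=\frac\mu2v-\frac p{p+1}v^p-\frac{u'^2}{2v}<0$.
\end{proof}

It follows that the first zero $x_1(s)$ of $u'$ exists on a relatively open subset of $(0,1]$ and is continuous there. Let $I$ be the component of this set that contains small $s$. Either $I=(0,1]$, or $I=(0,s^*)$ and $u'>0$ on the whole interval of existence of $U_{s^*}$.

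On $(-\infty,x_1(s))$, both $u$ and $u'$ are positive, so the zeros of $v$ are simple by (\ref{e:H}). At $x_1(s)$, we have $v\geq0$, and $v=0$ implies $v'=0<v''$. We call the components of $\{v>0,\ v'\neq0\}$ in $(-\infty,x_1(s))$ \emph{flanks}. By Lemma~\ref{l:crit}, they alternately rise from zero to a height above one and fall back to zero. The last flank ends at $x_1(s)$, and it is incomplete exactly when $v'\neq0$ there.

The complex function $1-v+\mathrm{i}v'$ therefore does not vanish on $(-\infty,x_1(s)]$. Choose its argument to be continuous and zero at $-\infty$, and define
\[
\theta(s):=\arg(1-v+\mathrm{i}v')\big|_{x=x_1(s)},\qquad K(s):=u(x_1(s)).
\]
The argument increases whenever $v=1$, so it lies in $((j-1)\pi,j\pi)$ on the $j$th flank. Thus $\theta$ is positive and continuous, $\theta(s)\to0$ as $s\to0$, and the number of flanks is $\lceil\theta(s)/\pi\rceil$. By reversibility,
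\begin{equation}\label{e:shoot}
\theta(s)=N\pi\quad\Longrightarrow\quad U_s\text{ is an up-up $N$-pulse that is even about }x_1(s).
\end{equation}

\begin{lemma}\label{l:large}
If $K(s_n)\to\infty$, then $\theta(s_n)\to\infty$ and the maximum of $v$ over $(-\infty,x_1(s_n)]$ tends to infinity. If $I=(0,s^*)$, then $K(s)\to\infty$ as $s\nearrow s^*$.
\end{lemma}

\begin{proof}
Put $\delta=K^{-(p-1)/p}$, $u=K\tilde u$ and $v=K^{1/p}\tilde v$, and use $(x-x_1)/\sqrt\delta$ as the independent variable. Then
\begin{equation}\label{e:resc}
\tilde v''=\tilde u-\tilde v^p+\mu\delta\tilde v,\qquad \tilde u''=-\delta^2\tilde v,\qquad
\tilde u(0)=1,\quad\tilde u'(0)=0,\quad\tilde v(0)\geq0.
\end{equation}
By (\ref{e:H}), a subsequence of $\tilde v$ converges in $C^2_\mathrm{loc}$ to a solution of $\tilde v''=1-\tilde v^p$ on the periodic orbit $\tilde v'^2=2\tilde v-\frac2{p+1}\tilde v^{p+1}$, $\tilde v\geq0$. The limit has infinitely many nondegenerate positive maxima on $(-\infty,0)$, and the first statement follows.

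For the second, suppose that $K(s_n)\leq K_0$ and $s_n\nearrow s^*$. Let $-h<0$ be the minimum of $v$ on $(-\infty,x_1(s_n)]$. From $u'u''\leq hu'$, we get $u'^2\leq2K_0h$ on this interval. At the minimum point, $v''\geq0$ gives $\mu h\leq K_0$ if $p$ is even, and (\ref{e:H}) gives $\frac2{p+1}h^{p+1}\leq2K_0h+\mu h^2$ if $p$ is odd. Hence $h$ and $u'$ are bounded uniformly in $n$, and so are $v$ and $v'$ by (\ref{e:H}). Every point at which $U_{s^*}$ is defined lies below $x_1(s_n)$ for large $n$. Thus $U_{s^*}$ is bounded, and $u$ increases to a positive limit. On the $\omega$-limit set, $u$ is a positive constant, which is incompatible with (\ref{e:sys}).
\end{proof}

\subsection{Up-up pulses}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
For even $p$, identity (\ref{e:strong}) gives $u''\geq\lambda_2^2u$ along $U_1$, so $u'$ never vanishes there. Hence $I=(0,s^*)$, and $\theta$ takes all positive values by Lemma~\ref{l:large}. Choose $s_N\in I$ with $\theta(s_N)=N\pi$ and apply (\ref{e:shoot}). Since $s_N\to s^*$, the amplitudes tend to infinity.

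For the converse, suppose that $u$ has a local minimum along a solitary wave. After reversing $x$, we may assume $v'\leq0$ at that point. The variables $V=-v$, $X=u'$, $W=V'-u'$ and $Y=\mu V-2u+\frac2{p+1}V^p$ satisfy
\begin{gather*}
V'=W+X,\qquad X'=V,\qquad W'=\left(\tfrac\mu2-1\right)V+\tfrac12Y+\tfrac p{p+1}V^p,\\
Y'=2W+\left(\mu-2+\tfrac{2p}{p+1}V^{p-1}\right)(W+X).
\end{gather*}
All four are nonnegative at the minimum. For $Y$, this follows from $V'^2=VY$ if $V>0$, and from $u''''=-u>0$ if $V=0$. All coefficients are nonnegative, so the four variables are nondecreasing afterwards. This contradicts $U\to0$. Therefore $u$ has exactly one critical point, a maximum, and $u>0$. The nonempty set $\{v>0\}$ has finitely many components because $v$ reaches $q_\mu$ in each.
\end{proof}

From now until \S\ref{s:focus}, $p\geq3$ is odd. Solutions exist globally, since $|U|^2+\frac2{p+1}v^{p+1}$ grows at most exponentially. Moreover,
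\begin{equation}\label{e:zero}
\text{if $v\neq0$ and $vu'\leq0$ at some point, then $v$ has a next zero, at which $v'=u'\neq0$.}
\end{equation}
Indeed, suppose that $v>0$. Then $u'$ decreases while $v>0$. If this lasted forever, we would have $u\to-\infty$ and hence $v''\to-\infty$, which is impossible. Equation (\ref{e:H}) gives the relation at the zero.

In particular, the $v$-component of $U_s$ has a first zero $x_0(s)$. We define
\[
\Lambda(s)=(a(s),b(s)):=(u',u)(x_0(s)),\qquad\Lambda(0):=0,\qquad P_*=(a_*,b_*):=\Lambda(1).
\]
Then $\Lambda$ is a simple arc. The function $L=u''-\tau u'+u$ satisfies $(\partial_x+\lambda_1)(\partial_x+\lambda_2)L=v^p<0$ on $(-\infty,x_0)$. Integrating twice gives $L(x_0)<0$, that is,
\begin{equation}\label{e:cone}
0<b(s)<\tau a(s),\qquad 0<s\leq1 .
\end{equation}

\begin{lemma}\label{l:mass}
If $v>0$, $v'\neq0$ and $u\geq0$ on an interval, then the integral of $v$ over it is at most $M/2$.
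\end{lemma}

\begin{proof}
Let $\Phi(v)=\frac{v^p}{p+1}-\frac\mu2v$. By (\ref{e:H}),
\[
e:=\frac{v'^2}{2v}+\Phi(v)=u+\frac{u'^2}{2v}\geq0,\qquad e'=-\frac{u'^2v'}{2v^2},
\]
so $e$ is a nonincreasing function of $v$. Define $h\geq q_\mu$ by $\Phi(h)=\inf e$. Then $\sup v\leq h$ and $v'^2\geq2v(\Phi(h)-\Phi(v))$. The substitution $v=h\sigma$ gives
\[
\int v\rmd x\leq\int_0^1\sqrt\sigma\left[\frac{2h^{p-3}}{p+1}(1-\sigma^p)-\frac\mu{h^2}(1-\sigma)\right]^{-1/2}\rmd\sigma .
\]
The right side decreases in $h$, because $p\geq3$, and equals $M/2$ at $h=q_\mu$.
\end{proof}

For $s\in I$, we conclude that $a(s)=\int_{x_0}^{x_1}v\leq\lceil\theta(s)/\pi\rceil M/2$. If $I\neq(0,1]$, then $\theta$ is unbounded on $I$. In both cases,
\begin{equation}\label{e:count}
a(s)>NM/2\text{ for some }s\in(0,1]\quad\Longrightarrow\quad\sup_I\theta>N\pi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
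Let $\mu\geq4$ and $V=-v$. Along $U_1$, the function $\rho$ is positive near $-\infty$ and negative at the first critical point of $v$. At its first zero, $V'=u'>0$ and
\[
0\geq(\rho/V)'=V'\left(\mu-2-\tfrac{2p}{p+1}V^{p-1}\right),
\]
so $V\geq h:=(\mu/p)^{1/(p-1)}$ there. By continuity, the maximum of $V$ over $(-\infty,x_0(s))$ equals $h$ for some $s$. At the maximum point, $u\geq\mu h-h^p$, and (\ref{e:H}) gives
\[
a(s)^2>u'^2\geq\mu h^2-\tfrac{2p}{p+1}h^{p+1}=(\kappa_p\mu M/2)^2 .
\]
Existence now follows from (\ref{e:count}) and (\ref{e:shoot}).

Next, fix $\mu\geq2$. We claim that $K$ is bounded on its domain. Write $\tilde u'=\delta\omega$ in (\ref{e:resc}), and let $E=\frac12\tilde v'^2+\frac1{p+1}\tilde v^{p+1}-\tilde u\tilde v$. For frozen $\tilde u$, the potential is strictly convex, so every nonconstant fast orbit is periodic. Let $\mathcal A(E,\tilde u)$ be the area it encloses and $\langle\tilde v\rangle$ the mean of $\tilde v$. The averaged system is
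\[
\dot E=-\omega\langle\tilde v\rangle,\qquad\dot{\tilde u}=\omega,\qquad\dot\omega=-\langle\tilde v\rangle,\qquad(E,\tilde u,\omega)(0)=(0,1,0).
\]
It conserves $E-\omega^2/2$ and $\mathcal A$. Initially $\langle\tilde v\rangle>0$, so $\omega$ becomes positive in backward time. Since $\mathcal A(0,\tilde u)=\tilde u^{(p+3)/(2p)}\mathcal A(0,1)$, it cannot vanish again while $0\leq\tilde u<1$. Hence $\tilde u$ becomes negative in finite backward time. By the one-frequency averaging theorem \cite[\S52]{A}, the true slow variables stay $O(\delta)$-close to the averaged ones over times $O(1/\delta)$. For large $K$, this contradicts $u>0$ on $(-\infty,x_1)$, and the claim follows.

Lemma~\ref{l:large} now gives $I=(0,1]$, so $\theta$ is bounded. An up-up $N$-pulse and its reflection both belong to the family $U_s$, and therefore $N\leq\lceil\sup\theta/\pi\rceil$.
\end{proof}

\subsection{The strong unstable orbit}

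The construction of alternating pulses rests on the following inequality.

\begin{lemma}\label{l:key}
For all odd $p\geq3$ and all $\mu\geq2$, we have $b_*+\tau a_*>\tau M$.
\end{lemma}

\begin{proof}
Let $\eta=\lambda_1^2\in(0,1]$ and $\xi=\lambda_2x$. Along $U_1$, write $v=-\lambda_2^{2/(p-1)}V$ and $u=\lambda_2^{2/(p-1)-2}\Psi$, and translate $\xi$ so that $V\sim k\rme^\xi$ at $-\infty$. With $y=\Psi-V$, equations (\ref{e:sys}) and (\ref{e:strong}) become
\[
\Psi''=V,\qquad V''=V-G,\qquad G=V^p+\eta^2y,\qquad y(\xi)=\int_0^\infty\frac{\sinh\eta\sigma}{\eta}V(\xi-\sigma)^p\rmd\sigma .
\]
We work below the first zero of $V$, where $J:=\Psi'+\frac\eta{1+\eta}\Psi$ is increasing. Undoing the scaling shows that it suffices to find a point there at which
\begin{equation}\label{e:goal}
J>(1+\eta^2)^{-\frac{p-3}{2(p-1)}}\,m .
\end{equation}

\emph{Step 1: $V\leq q$.} Let $r=V'/V$ and $Z=2VG-(p+1)(V^2-V'^2)$. Then $Z(-\infty)=0$ and
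\[
Z'=2\eta^2V(y'-pry),\qquad r'=1-r^2-\frac GV=-\frac{p-1}2(1-r^2)-\frac{Z}{2V^2}.
\]
As $\xi\to-\infty$, we have $G\sim\frac{p^2}{p^2-\eta^2}V^p$ and $1-r^2=2V^{-2}\int_{-\infty}^\xi GV'\sim\frac2{p+1}\frac GV$. Thus $r'<0$ and $r<q'/q$ near $-\infty$. As long as $r$ decreases, differentiating the integral for $y$ gives $y'>pry$, so $Z>0$. At a first zero of $r'$, the first formula for $r'$ would give $1-r^2>0$, and the second would then give $r'<0$. Hence $Z>0$ throughout, and $r'<-\frac{p-1}2(1-r^2)$. The function $q'/q$ solves the corresponding equation. Therefore $r<q'/q$ and $V\leq q$.

\emph{Step 2: lower bounds for $V$.} Put $t=\rme^\xi$. From (\ref{e:q}),
\begin{equation}\label{e:qb}
\frac{kt}{1+t^2}\leq q\leq\frac kt,\qquad m\geq\frac{\pi k}2,\qquad\int_\R\rme^{-\sigma}q^p\rmd\sigma=2k,
\end{equation}
and the first two lower bounds are equalities for $p=3$. By Step~1,
\[
(q-V)(\xi)=\int_0^\infty\sinh\sigma\,(G-q^p)(\xi-\sigma)\rmd\sigma\leq\eta^2\int_0^\infty\sinh\sigma\;y(\xi-\sigma)\rmd\sigma .
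\]
We estimate the right side in two ways. First,
\[
y(\xi)\leq\int_0^\infty\sinh\sigma\;q(\xi-\sigma)^p\rmd\sigma=kt-q\leq\frac{kt^3}{1+t^2},
\]
which gives
\begin{equation}\label{e:lb1}
V\geq q-k\eta^2D,\qquad D=\tfrac14\left[(t+t^{-1})\ln(1+t^2)-t\right],
\end{equation}
because $D_{\xi\xi}-D=t^3/(1+t^2)$ and $D=O(t^3)$. Second, for $\eta<1$, the convolution of the two kernels is $(\sinh\sigma-\eta^{-1}\sinh\eta\sigma)/(1-\eta^2)\leq\rme^\sigma/(2-2\eta^2)$, so
\begin{equation}\label{e:lb2}
V\geq q-\frac{k\eta^2}{1-\eta^2}\,t .
\end{equation}
The function $q/t$ decreases, and $D/t$ increases. Hence, if either lower bound is positive at some $t$, then $V>0$ up to that point.

\emph{Step 3: $\eta\leq1/6$.} Take $t=0.9/\eta$. Then $1+t^2<(1-\eta^2)/\eta^2$, so the bound (\ref{e:lb2}) is positive. Let $\Psi_q$ be the double integral of $q$ from $-\infty$. Since $q$ is even and $q''\leq q$, we have $\Psi_q(\xi)=m\xi+\Psi_q(-\xi)\geq m\xi+q(\xi)$. Integrating (\ref{e:lb2}) therefore gives
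\[
\Psi'\geq m-\frac kt-\frac{k\eta^2t}{1-\eta^2},\qquad\Psi\geq m\ln t .
\]
Using $k\leq2m/\pi$, we obtain
\[
\frac{J-m}{m\eta}\geq\frac{\ln(0.9/\eta)}{1+\eta}-\frac2\pi\left(\frac1{0.9}+\frac{0.9}{1-\eta^2}\right).
\]
The right side decreases in $\eta$ and exceeds $1.44-1.30$ at $\eta=1/6$. This proves (\ref{e:goal}).

\emph{Step 4: $1/6\leq\eta\leq1$.} The first and second $\xi$-integrals from $-\infty$ of $t/(1+t^2)$ are
\[
A_1=\arctan t,\qquad A_2=\frac\pi2\ln t+\sum_{n\geq0}\frac{(-1)^n}{(2n+1)^2t^{2n+1}}\qquad(t>1),
\]
and those of $D$ are
\[
B_1=\tfrac14\left[(t-t^{-1})\ln(1+t^2)-3t\right]+A_1,\qquad B_2=D-t+A_2 .
\]
Define
\[
f(\eta,t)=A_1-\eta^2B_1+\frac\eta{1+\eta}(A_2-\eta^2B_2),
\]
which is concave in $\eta$. Suppose that $\eta^2D<t/(1+t^2)$. Integrating (\ref{e:lb1}) and using (\ref{e:qb}) gives $(J-m)/k\geq f-\pi/2$ for $p=3$. For $p\geq5$, we use $\int_\xi^\infty q\leq k/t\leq k(\pi/2-A_1+\frac1{3t^3})$ and obtain $(J-m)/k\geq f-\pi/2-\frac1{3t^3}$. We choose $t$ as in the following table, whose entries are rounded values of the expressions above.
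\[
\begin{array}{c|c|cc|cccc|cc}
[\eta_-,\eta_+]&t&t/(1+t^2)&D&A_1&B_1&A_2&B_2&f(\eta_-,t)&f(\eta_+,t)\\ \hline
{[3/4,1]}&1.8&0.4245&0.4007&1.0637&0.1631&1.4616&0.0623&1.583&1.600\\
{[2/5,3/4]}&2.2&0.3767&0.6211&1.1442&0.2642&1.6833&0.1045&1.578&1.692\\
{[1/6,2/5]}&3.5&0.2642&1.5706&1.2925&0.7439&2.2510&0.3216&1.592&1.802
\end{array}
\]
In each row, $\eta_+^2D<t/(1+t^2)$, and $f>\pi/2$ on $[\eta_-,\eta_+]$ by concavity. This proves (\ref{e:goal}) for $p=3$. For $p\geq5$, the right side of (\ref{e:goal}) is at most
\[
m-\tfrac\pi2k\left(1-(1+\eta_-^2)^{-1/4}\right).
\]
In the three rows, $\frac\pi2(1-(1+\eta_-^2)^{-1/4})$ exceeds $0.16$, $0.05$ and $0.01$, while $\frac1{3t^3}$ is less than $0.06$, $0.04$ and $0.008$. Thus (\ref{e:goal}) holds in all cases.
\end{proof}

\subsection{Construction of alternating pulses}\label{s:alt}

Let $\Sigma$ be the set of points satisfying (\ref{e:H}) with $u'=0$ and $v>0$. We use $(v,v')$ as coordinates and so identify $\Sigma$ with a half-plane. For $P\in\Sigma$, let $F(P)=(-u',-u)$, evaluated at the next zero of $v$, and let $F_-(P)=(u',u)$, evaluated at the previous zero of $v$. These zeros exist and are simple by (\ref{e:zero}) and reversibility. Both maps are continuous injections of $\Sigma$ into $\{(a,b):a>0\}$, hence open embeddings, and
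\[
F_-=SFR,\qquad S(a,b):=(a,-b).
\]
If $F(P)=F_-(P')$, then the orbit of $P$ passes through one zero of $v$ and has its next critical point of $u$ at $-P'$. Iterating $FF_-^{-1}$ thus produces alternating humps. We first describe $F$ near the origin.

\begin{lemma}\label{l:pass}
There is an $h>0$ such that every orbit through $\Sigma$ reaches $v\geq h$ between the two adjacent zeros of $v$. If $P_n\in\Sigma$ tends to $0$ in $\R^4$, then $F(P_n)$ is bounded and accumulates only on $\Lambda$. If, in addition, $v'\geq0$ at $P_n$, then $F(P_n)\to P_*$.
\end{lemma}

\begin{proof}
Start at a point of $\Sigma$ with $v$ small and, after reversing $x$ if necessary, $v'\geq0$. The function $Y=2u+\mu v$ initially satisfies $Y>0$, by (\ref{e:H}), and $Y'\geq0$. While $v>0$,
\[
v''=\tfrac\mu2v+\tfrac12Y-v^p,\qquad Y''\geq\tfrac\mu2Y-\mu v^p .
\]
As long as $v''\geq\frac\mu4v$, we have $v(\sigma)\leq2v(x)\rme^{-\sqrt\mu(x-\sigma)/2}$ at all earlier times $\sigma$ on this segment. Since $p\sqrt\mu/2>\sqrt{\mu/2}$, variation of constants gives
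\begin{equation}\label{e:Y}
2u+\mu v\geq-Cv^p
\end{equation}
with $C=C(p,\mu)$. This in turn gives $v''>\frac\mu4v$ for $v\leq h$, provided $h$ is small. Hence $v$ increases until it reaches $h$, and (\ref{e:Y}) holds until then.

Now consider the orbit segments from $P_n$ to the next zero of $v$, and pass to a subsequence. If they shrink to the origin, then $F(P_n)\to0$. Otherwise, they leave a small ball of radius less than $h$. Translated to the first exit time, they converge to a nonzero orbit in $\Wu$ with $u'\leq0$ near $-\infty$, which must be some $-U_s$. Since the zero $x_0(s)$ is simple, $F(P_n)\to\Lambda(s)$. If $v'\geq0$ at $P_n$, then the segments do not shrink, and $-U_s$ inherits (\ref{e:Y}) near $-\infty$. Lemma~\ref{l:wu}(iii) then forces $s=1$.
\end{proof}

Lemma~\ref{l:key} and (\ref{e:cone}) give $a_*>M/2$. By (\ref{e:count}), there is a smallest $s_1\in I$ with $\theta(s_1)=\pi$, and $s_1<1$. The arc $\Gamma(s)=U_s(x_1(s))$, $0<s\leq s_1$, lies in $\Sigma$. It has $v'>0$ for $s<s_1$ and $v'=0$ at $s_1$, and $F_-(\Gamma(s))=\Lambda(s)$. Set $\alpha=\Lambda([0,s_1])$.

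The set $\Gamma\cup R\Gamma\cup\{0\}$ is a Jordan curve in the $(v,v')$-plane. Let $\Delta$ be its interior. By Lemma~\ref{l:wu}(ii), $\Delta$ lies in a sector $|v'|\leq Cv$. Thus, by (\ref{e:H}), convergence to $0$ in $\overline\Delta$ implies convergence to $0$ in $\R^4$.

The image $F(\Sigma)$ misses $\Lambda$, because $u'$ does not vanish on $(-\infty,x_0(s)]$. Moreover, $F(R\Gamma(s))=S\Lambda(s)$, and $F(\Gamma(s))\to P_*$ as $s\to0$ by Lemma~\ref{l:pass}. Hence $\Lambda\cup F(\Gamma)\cup S\alpha$ is a Jordan curve. The set $F(\Delta)$ is open, bounded and disjoint from this curve, and by Lemma~\ref{l:pass} its boundary lies on the curve. It is therefore the interior of the curve. Let $\Du$ be its closure, and put $\Ds=S\Du$. Then
\[
\partial\Ds=\alpha\cup\sigma_0\cup\sigma_1,\qquad\sigma_0:=S\Lambda,\qquad\sigma_1:=F_-(R\Gamma)\cup\{SP_*\},\qquad\sigma_0\cap\sigma_1=\{SP_*\},
\]
and the maps
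\[
F:\overline\Delta\setminus\{0\}\to\Du\setminus\Lambda,\qquad F_-:\overline\Delta\setminus\{0\}\to\Ds\setminus\sigma_0
\]
are homeomorphisms.

\begin{lemma}\label{l:out}
We have $P_*\notin\Ds$, or equivalently $SP_*\notin\Du$.
\end{lemma}

\begin{proof}
We show that $b+\tau a\leq\tau M$ on $\partial\Ds\cap\{b>0\}$. By Lemma~\ref{l:key}, the ray from $P_*$ in the direction of increasing $a$ then misses $\partial\Ds$, which proves the lemma. The arc $\sigma_0$ lies in $\{b\leq0\}$. On $\alpha$, the inequality follows from (\ref{e:cone}) and $a\leq M/2$.

It remains to consider the points $(\hat a,\hat b)=(-u',u)(x_2)$ of $\sigma_1$ with $\hat b>0$, where $x_2$ is the second zero of $v$ along $U_s$ and $s<s_1$. Write $(a,b)=\Lambda(s)$. On $[x_0,x_2]$, the function $u$ is concave and therefore positive. So $v$ has a single critical point $x_\mathrm{m}$ there, $x_\mathrm{m}>x_1$, and $a+\hat a\leq M$ by Lemma~\ref{l:mass}. It suffices to prove $\hat b\leq b$, since (\ref{e:cone}) then gives $\hat b+\tau\hat a\leq\tau(a+\hat a)\leq\tau M$.

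We first note that $\rho>0$ on $(x_0,x_1]$. Indeed, $\rho(x_1)=v'^2>0$. At any zero of $\rho$ in $(x_0,x_1)$, we would have $v'=u'>0$ and $v>q_\mu$, so
\[
(\rho/v)'=v'\left(2+\mu-\tfrac{2p}{p+1}v^{p-1}\right)<v'(2+\mu-p\mu)<0,
\]
and $\rho$ could not become positive again.

Parametrize the rising and falling parts of the hump by the height $v=h$, and mark their values by the subscripts $-$ and $+$. We have $u_->u_+$ for $v(x_1)\leq h<v(x_\mathrm{m})$. If $\hat b>b$, there is a largest $h\in(0,v(x_1))$ with $u_-=u_+$. The first equation in (\ref{e:sys}) gives
\[
\tfrac12(v'_\pm)^2=\int_h^{v(x_\mathrm{m})}\left(\sigma^p-\mu\sigma-u_\pm(\sigma)\right)\rmd\sigma,
\]
so $|v'_+|>|v'_-|$ at this height. Both points have the same value $\rho>0$, and $|u'/v'|=\sqrt{1-\rho/v'^2}$. Hence
\[
\frac{\mathrm{d}}{\mathrm{d}h}(u_--u_+)=\left|\frac{u'_-}{v'_-}\right|-\left|\frac{u'_+}{v'_+}\right|<0,
\]
which contradicts $u_->u_+$ at larger heights.
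\end{proof}

We call a path $g:[0,1]\to\Ds\setminus\{SP_*\}$ a \emph{crossing} if $g(0)\in\sigma_0$, $g(1)\in\sigma_1$, and $g(t)\notin\sigma_0$ for $t>0$.

\begin{lemma}\label{l:cross}
Every path in $\Du$ from $S\alpha$ to $P_*$ has a subpath that is a crossing.
\end{lemma}

\begin{proof}
Consider the sum of $\partial\Du$ and $\partial\Ds$ modulo two, in which $\alpha$ and $S\alpha$ cancel. This closed curve lies in $\{a>0\}$ and misses the arc $\Lambda([0,s_1))$, which contains the origin. Its winding number about the points of that arc is therefore zero, so $\Du$ and $\Ds$ coincide near the arc. Consequently, the boundary of $\Du\cap\Ds$ relative to $\Du$ lies in $\sigma_0\cup\sigma_1$.

Let $d_j$ be the distance to $\sigma_j$. By Lemma~\ref{l:out}, $d=d_0/(d_0+d_1)$ is continuous on $\Du$. The function that equals $d$ on $\Du\cap\Ds$ and $-d$ on $\Du\setminus\Ds$ is then continuous with values in $\R/2\Z$. Since $\Du$ is a disc, it has a lift $\chi:\Du\to\R$ with $\chi=0$ on $S\alpha$.

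Along $\Lambda(s)$, the function $\chi$ is positive for small $s>0$. It never returns to $2\Z$, because $\Lambda(s)\notin\sigma_0$. Since $P_*\notin\Ds$, we conclude that $1<\chi(P_*)<2$. Any path from $S\alpha$ to $P_*$ thus has a subpath on which $\chi$ runs from $0$ to $1$ and lies strictly between these values at interior points. This subpath is a crossing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
Let $g$ be a crossing, and put $P(t)=F_-^{-1}(g(t))$ for $t>0$. Since $g(0)\in\sigma_0$, we have $P(t)\to0$ as $t\to0$. Moreover, $v'>0$ at $P(t)$ for small $t$: otherwise, Lemma~\ref{l:pass} applied to $RP(t)$ would give $g(0)=SP_*$. Hence $F(P(t))\to P_*$. At the other end, $P(1)\in R\Gamma$ and $F(P(1))\in S\alpha\setminus\{0\}$. We draw three conclusions.
\begin{enumerate}
\item[(a)] The coordinate $v'$ of $P(t)$ vanishes for some $t\in(0,1]$, since it is nonpositive at $t=1$.
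\item[(b)] The coordinate $b$ of $F(P(t))$ vanishes for some $t\in(0,1)$, since $b_*>0$ and $b<0$ at $t=1$.
\item[(c)] The path $F(P(t))$, traversed backwards, contains a crossing by Lemma~\ref{l:cross}. This crossing avoids the limit point $P_*$ by Lemma~\ref{l:out}.
\end{enumerate}
The arc $g_1=\alpha$ is a crossing. By (c), there is for every $j\geq1$ a crossing $g_j$ whose points with $t>0$ have the form $(FF_-^{-1})^{j-1}\Lambda(s)$ with $0<s\leq s_1$. Along the corresponding orbits $U_s$, the first $j+1$ zeros of $v$ are simple. The function $u'$ has no zero before the first of them and exactly one zero in each of the $j$ humps.

By (a), one of these orbits is even about the zero of $u'$ in its $j$th hump, so it is an alternating $(2j-1)$-pulse. By (b), one of them is odd about the $(j+1)$st zero of $v$, so it is an alternating $2j$-pulse.

The lower bound for the humps is given by Lemma~\ref{l:pass}. The extrema of $u$ occur in $\pm\overline\Delta$, and the extreme values of $|u'|$ are $a$-coordinates of points of $\Du\cup\Ds$. So $u$ and $u'$ are bounded independently of $N$, and (\ref{e:H}) then bounds $v$.
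\end{proof}

\subsection{The saddle-focus range}\label{s:focus}

\begin{proof}[Proof of Theorem~\ref{t:main}(iv)]
By parts (i) and (ii), we may assume $|\mu|<2$. Levandosky and Liu \cite{LL} proved that, for $\mu>-2$, the equation $(v''-\mu v+v^p)''+v=0$ has a nonzero solution $v\in H^1$ with $\partial_x^{-1}v\in L^2$. Bootstrapping in (\ref{e:sys}) gives $U\in H^1$, so this solution is a solitary wave. Parametrize the orbits in $\Wu\setminus\{0\}$ by $s$ in a circle, and let $U_{s_0}$ be this wave. Suppose that no $U_s$ with $s>s_0$ close to $s_0$ is a solitary wave. Then $u'$ and $v'$ never vanish together along these orbits. By (\ref{e:H}), all zeros of $u'$ on them are simple and have $vv'\neq0$.

Choose a small box around the origin in linear stable and unstable coordinates, with adapted norms, so that orbits cross its faces transversally. By (\ref{e:lin}), $vv'>0$ at the zeros of $u'$ on the punctured local unstable manifold. By reversibility, $vv'<0$ at the zeros of $u'$ on the punctured local stable manifold, and each orbit there has infinitely many such zeros.

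Fix $x_-$ such that $U_{s_0}$ stays in the interior of the box for $x\geq x_-$ and has $u'(x_-)\neq0$. For $s>s_0$ close to $s_0$, the orbit $U_s$ leaves the box at a first time $x_+(s)>x_-$, which is continuous in $s$. As $s\searrow s_0$, we have $x_+(s)\to\infty$, and the exit points accumulate on the local unstable manifold. Hence a zero of $u'$ at $x_+(s)$ has $vv'>0$. It follows that the number of zeros of $u'$ in $[x_-,x_+(s)]$ with $vv'<0$ is independent of $s$. However, this number tends to infinity as $s\searrow s_0$. This contradiction shows that parameters of solitary waves accumulate at $s_0$.
\end{proof}

\section{Application to the generalized Ostrovsky equation}\label{s:5}

Under the scaling (\ref{e:scale}), the condition $\mu\geq2$ means $c>0$ and $\beta\leq c^2/(4\gamma)$. For $p=3$, we have $m=\sqrt2\,\pi$ and $\kappa_3=1/(\sqrt3\,\pi)<1/4$, so $N\leq\kappa_3\mu$ already implies $\mu\geq4$. Theorem~\ref{t:main} therefore gives the following.

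\begin{theorem}\label{t:pde}
Let $p\geq2$ be an integer and $\beta,\gamma>0$. Equation (\ref{e:pde}) has infinitely many distinct solitary waves of each speed $c>-2\sqrt{\beta\gamma}$. If $c>0$ and
\[
0<\beta\leq\frac{c^2}{4\gamma},
\]
then it has an $N$-pulse of speed $c$ for every $N\geq1$, which is of up-up type for even $p$ and of alternating type for odd $p$. The regularized short-pulse equation also has an up-up $N$-pulse of speed $c>0$ whenever $0<\beta\leq c^2/(3\pi^2\gamma N^2)$.
\end{theorem}

For the Ostrovsky equation, the thresholds $\beta_N$ of \cite{MCJS} are thus replaced by the single value $c^2/(4\gamma)$, beyond which the tails oscillate. For odd $p$, Theorem~\ref{t:main}(iii) shows that no threshold for up-up pulses, as defined in \S\ref{s:3}, can be uniform in $N$. To our knowledge, the alternating pulses with $N\geq3$ are new even for small $\beta$.

Our argument uses the structure of (\ref{e:sys}) and does not apply to the general class of vector fields treated in \cite{MCJS}. It also does not determine the distances between humps or decide whether the $N$-pulses are unique or stable.

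\end{document}
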